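\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\nl}{\nabla_{\!\lambda}}
\newcommand{\dl}{\operatorname{div}_{\lambda}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Variably partially BMO coefficients: a short proof]
{Parabolic systems with variably partially BMO coefficients: a short proof of $L_p$-solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong and Kim on the
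$L_p$-solvability, $1<p<\infty$, of divergence form parabolic systems with variably
partially BMO coefficients. The theorem is obtained in full, with nonsymmetric
coefficients, lower-order terms and curved layers. All estimates come from the
Caccioppoli inequality and one application of the Vitali covering lemma. The proof
uses no sharp or maximal functions, no H\"older estimates, no partition of unity,
and no prior $L_p$ theory, not even that of the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Dong and Kim
\cite[Theorem 2.2]{DK11a} on the unique solvability of divergence form parabolic
systems in Sobolev spaces. The leading coefficients in that theorem are
\emph{variably partially BMO}. This means that on each small cylinder they are close
in the mean to a measurable function of one curvilinear coordinate, which may change
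with the cylinder. Such coefficients describe layered materials; see \cite{CKC,LN}.

The $L_p$ theory for VMO coefficients was first built on singular integrals and
commutators \cite{CFL,BC,DF}. Krylov \cite{Kr07} replaced these by mean oscillation
estimates, and his method was extended to coefficients measurable in one fixed
variable in \cite{KK,DK10}. He introduced the variably partially BMO class in
\cite{Kr09}, for non-divergence form equations. We refer to \cite{D20} for a survey
and to \cite{KR} for recent weighted results.

Two methods are available for divergence form systems with such coefficients. The
first is that of \cite{DK11a}; see also \cite{DK11b}. One proves H\"older estimates
for the flux and the tangential derivatives of solutions of a layered system, turns
them into mean oscillation estimates, and applies the generalized Fefferman--Stein
theorem of \cite{Kr09} and the Hardy--Littlewood theorem. This treats solutions with
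small support. A partition of unity and Agmon's method of adding a variable then
give the result. The second is the level set method of Caffarelli and Peral
\cite{CP}, which needs only a Lipschitz estimate for the layered system. It was
applied to flat layers in Reifenberg domains in \cite{BW,BPW,BPS} and in the last
part of \cite{DK11b}, and to degenerate equations in \cite{DP}. These proofs work
with level sets of maximal functions. On unbounded domains they again begin with
solutions of small support and then use a partition of unity.

Our argument is of the second kind, and \cite{BPW,DK11b,DP} are the closest earlier
works. It is shorter for three reasons.

First, nothing is localized. We estimate the pair $(\sqrt\lambda u,Du)$, where
$\lambda$ is the large parameter in the equation. On small cylinders we compare $u$
with a solution of a layered system. On large cylinders no hypothesis on the
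oscillation of the coefficients is needed, because the Caccioppoli inequality gains
the factor $(\lambda r^2)^{-1}$. Thus one local estimate, Proposition
\ref{prop-local}, holds on \emph{all} cylinders, and one covering turns it directly
into the global estimate. This removes the reduction to small supports, the
partition of unity and Agmon's method. The covering needs no maximal function.

Second, the Lipschitz estimate has a brief proof. The bound for the time derivative,
which takes an infinite weighted iteration in \cite[Lemma 3.3]{DK11a}, follows from
a single test function. The fundamental theorem of calculus then replaces the
anisotropic Sobolev embeddings. We do not obtain, and do not need, the H\"older
estimates of \cite{DK11a}.

Third, the method of continuity is started from the heat equation with smooth data.
Hence the $L_p$ theory of the heat equation is a consequence of the proof and not an
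input. The same step handles a finite final time.

Several of the ideas are borrowed. The use of the flux in place of the normal
derivative comes from \cite{CKC,LN,DK11a}, and the multiplication of the solution by
a Jacobian comes from \cite{DK11a}. The comparison on small cylinders follows
\cite{CP,DK11b,DP}. The stopping rule for the covering is that of Acerbi and
Mingione \cite{AM}. The gain $(\lambda r^2)^{-1}$ is familiar from resolvent
estimates such as \cite{Sh}, and absorbing terms by powers of a cutoff function is a
classical device. No result of these papers is used below.

Section \ref{sec-main} fixes the notation and states the theorem. Section
\ref{sec-energy} draws the needed consequences of the energy method, and Section
\ref{sec-proof} proves the theorem. The initial value problem and elliptic systems
are discussed briefly in Section \ref{sec-rem}.

\section{Notation and main result}\label{sec-main}

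For $\bR^m$-valued functions $u$ of $(t,x)\in\bR^{d+1}$ we study the system
\begin{equation}\label{system}
\cP u-\lambda u=\Div g+f,\qquad g=(g_1,\dots,g_d),
\end{equation}
where
\[
\cP u=\cP_Au+D_\alpha(B^\alpha u)+\hat B^\alpha D_\alpha u+Cu,\qquad
\cP_Au=-u_t+D_\alpha(A^{\alpha\beta}D_\beta u).
\]
The coefficients are measurable $m\times m$ matrix functions on $\bR^{d+1}$.
Repeated indices are summed from $1$ to $d$.

\subsection{Notation and function spaces}
Write $x=(x_1,x')$ and $\bR^{d+1}_T=(-\infty,T)\times\bR^d$. We use the centered
cylinders
\[
Q_r(t,x)=(t-r^2/2,\,t+r^2/2)\times B_r(x),\qquad Q_r=Q_r(0,0).
\]
They form the same family as the backward cylinders of \cite{DK11a}, and they are
the balls of the metric $\max\{|x-y|,\sqrt{2|t-s|}\}$. The mean of $h$ over $Q$ is
$(h)_Q$. Matrices carry the operator norm, and
$|A|=\max_{\alpha,\beta}|A^{\alpha\beta}|$. Another choice of norms would change the
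constants $\delta,K,\gamma$ below only by factors depending on $d$ and $m$.

The space $\bH^{-1}_p(\bR^{d+1}_T)$ consists of the distributions $\Div g+f$ with
$f,g\in L_p(\bR^{d+1}_T)$, normed by the infimum of $\|f\|_{L_p}+\|g\|_{L_p}$ over
all such representations. The space $\cH^1_p(\bR^{d+1}_T)$ consists of the $u$ with
$u,Du\in L_p(\bR^{d+1}_T)$ and $u_t\in\bH^{-1}_p(\bR^{d+1}_T)$, with the sum of the
three norms. Up to equivalence of norms, these are the spaces
$(1-\Delta)^{1/2}L_p$ and $(1-\Delta)^{1/2}W^{1,2}_p$ of \cite{DK11a}. The domain is
omitted when it is $\bR^{d+1}$. Cutoff and mollification show that $C_0^\infty$ is
dense in $\cH^1_p$.

For $\lambda>0$ and $G=(g_0,g_1,\dots,g_d)$ we put
\[
\nl u=(\sqrt\lambda\,u,Du),\qquad \dl G=D_\alpha g_\alpha-\sqrt\lambda\,g_0 .
\]
The right-hand side of \eqref{system} is $\dl G$ with $g_0=-f/\sqrt\lambda$. Most of
the work concerns the system
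\begin{equation}\label{principal}
\cP_Au-\lambda u=\dl G,
\end{equation}
which means that, for all test functions $\varphi$,
\begin{equation}\label{weak}
\int\big(A^{\alpha\beta}D_\beta u\cdot D_\alpha\varphi+\lambda u\cdot\varphi
-u\cdot\varphi_t\big)\,dx\,dt=\int G\cdot\nl\varphi\,dx\,dt .
\end{equation}

Three textbook facts will be used.
\begin{itemize}
\item \emph{Lebesgue's theorem} \cite[Chapter 1]{He}. If $h\in L_{1,\mathrm{loc}}$,
then $(h)_{Q_r(z)}\to h(z)$ as $r\to0$ for almost every $z$.
\item \emph{Vitali's lemma} \cite[Chapter 1]{He}. A family of cylinders with bounded
radii has a countable disjoint subfamily $\{Q_{r_i}(z_i)\}$ such that the cylinders
$Q_{5r_i}(z_i)$ cover the union of the whole family.
\item \emph{The method of continuity} \cite[Theorem 5.2]{GT}. Let $S_0,S_1:X\to Y$
be bounded linear maps of Banach spaces, and suppose that
$\|u\|_X\le N\|\tau S_1u+(1-\tau)S_0u\|_Y$ for all $u\in X$ and $\tau\in[0,1]$.
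If $S_0$ is onto, so is $S_1$.
\end{itemize}

\subsection{Main result}
Fix $\delta\in(0,1]$ and $K\ge1$. We always assume that
$|B^\alpha|,|\hat B^\alpha|,|C|\le K$ and
\begin{equation}\label{ell}
|A|\le\delta^{-1},\qquad A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\delta|\xi|^2
\quad\text{for all }\xi=(\xi_1,\dots,\xi_d)\in(\bR^m)^d .
\end{equation}
Let $\Psi$ denote the class of $C^{1,1}$ diffeomorphisms $\psi$ of $\bR^d$ such that
\[
|D\psi|+|D^2\psi|\le\delta^{-1},\qquad |D\psi^{-1}|+|D^2\psi^{-1}|\le\delta^{-1}.
\]

\begin{assumption}[$\gamma$]\label{assump}
For some $R_0\in(0,1]$, every cylinder $Q$ of radius less than $R_0$ admits a map
$\psi\in\Psi$ and measurable coefficients $\bar A=\bar A(y_1)$ of one variable,
satisfying \eqref{ell}, such that
\[
\int_Q|A(t,x)-\bar A(\psi_1(x))|\,dx\,dt\le\gamma|Q| .
\]
\end{assumption}

The following is \cite[Theorem 2.2]{DK11a}, with the dependence of the constants on
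$R_0$ and $K$ made explicit.

\begin{theorem}\label{thm}
Let $p\in(1,\infty)$ and $T\in(-\infty,\infty]$. There are positive constants
$\gamma$ and $N$, depending only on $d,m,p,\delta$, with the following property.
Suppose that Assumption \ref{assump} $(\gamma)$ holds and that
$\lambda\ge\lambda_0:=N(R_0^{-2}+K^2)$. Then, with all norms taken over
$\bR^{d+1}_T$:

\noindent
{\rm(i)} Every $u\in\cH^1_p(\bR^{d+1}_T)$ satisfies
\[
\lambda\|u\|_{L_p}+\sqrt\lambda\|Du\|_{L_p}+\|u_t\|_{\bH^{-1}_p}
\le N(\sqrt\lambda+1)\|\cP u-\lambda u\|_{\bH^{-1}_p}.
\]

\noindent
{\rm(ii)} For all $f,g\in L_p(\bR^{d+1}_T)$, the system \eqref{system} in
$\bR^{d+1}_T$ has exactly one solution $u\in\cH^1_p(\bR^{d+1}_T)$, and
\begin{equation}\label{final}
\lambda\|u\|_{L_p}+\sqrt\lambda\|Du\|_{L_p}+\|u_t\|_{\bH^{-1}_p}
\le N\sqrt\lambda\|g\|_{L_p}+N\|f\|_{L_p}.
\end{equation}
\end{theorem}

\section{Energy estimates}\label{sec-energy}

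Assumption \ref{assump} is not used in this section, and $\lambda>0$ is arbitrary.
We begin with the Caccioppoli inequality.

\begin{lemma}\label{lem-cacc}
Let $Q\subset\bR^{d+1}$ be open, and let $u,Du,G\in L_2(Q)$ satisfy
\eqref{principal} in $Q$. Then, for every $\eta\in C_0^\infty(Q)$,
\[
\int\eta^2|\nl u|^2\le N\int\eta^2|G|^2+N\int\big(|D\eta|^2+|\eta\eta_t|\big)|u|^2,
\qquad N=N(d,m,\delta).
\]
\end{lemma}

\begin{proof}
Test the system with $\eta^2u$. By mollification,
$\langle u_t,\eta^2u\rangle=-\int\eta\eta_t|u|^2$. Hence
\begin{multline*}
\int\eta^2\big(A^{\alpha\beta}D_\beta u\cdot D_\alpha u+\lambda|u|^2\big)\\
=\int\Big(\eta^2G\cdot\nl u
+2\eta D_\alpha\eta\;u\cdot(g_\alpha-A^{\alpha\beta}D_\beta u)+\eta\eta_t|u|^2\Big).
\end{multline*}
Now use \eqref{ell} and Young's inequality.
\end{proof}

All solvability statements will be reduced to the a priori estimate
\begin{equation}\label{apriori}
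\|\nl u\|_{L_p}\le N\|G\|_{L_p}
\end{equation}
by the next lemma. In it, $\cP^\tau=\tau\cP+(1-\tau)(\Delta-D_t)$.

\begin{lemma}\label{lem-cont}
Let $p\in(1,\infty)$. Suppose that \eqref{apriori} holds, with one constant $N$,
whenever $\tau\in[0,1]$, $u\in\cH^1_p$, $G\in L_p$ and $\cP^\tau u-\lambda u=\dl G$.
Then $\cP-\lambda:\cH^1_p\to\bH^{-1}_p$ is bijective. Moreover, if $u\in\cH^1_p$ and
$\cP u-\lambda u$ vanishes for $t<T$, then so does $u$.
\end{lemma}

\begin{proof}
Fix $T\in[-\infty,\infty)$. Let $X\subset\cH^1_p$ and $Y\subset\bH^{-1}_p$ be the
closed subspaces of elements that vanish for $t<T$. The maps
$\cP^\tau-\lambda:X\to Y$ are bounded. They are bounded below uniformly in $\tau$,
by \eqref{apriori} and because the system expresses $u_t$ through $u$, $Du$ and $G$.
In particular, their ranges are closed.

If $\dl G\in Y$, then $\dl G=\dl(1_{t>T}G)$. So the distributions $\dl G$ with
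$G\in C_0^\infty(\{t>T\})$ are dense in $Y$. Each of them is the image under
$\cP^0-\lambda$ of $-\Gamma*\dl G$, where
\[
\Gamma(t,x)=1_{t>0}\,(4\pi t)^{-d/2}e^{-|x|^2/(4t)-\lambda t}.
\]
This convolution lies in $X$, since $\Gamma\in L_1$ and $\Gamma=0$ for $t<0$. Hence
$\cP^0-\lambda$ maps $X$ onto $Y$, and by the method of continuity so does
$\cP-\lambda$. The case $T=-\infty$ is the first assertion. The second follows from
the case of finite $T$ and the injectivity of $\cP-\lambda$ on $\cH^1_p$.
\end{proof}

\begin{corollary}\label{cor-L2}
For every $G\in L_2$, the system \eqref{principal} has a unique solution
$u\in\cH^1_2$, and $\|\nl u\|_{L_2}\le N(d,m,\delta)\|G\|_{L_2}$.
\end{corollary}

\begin{proof}
Letting $\eta\to1$ in Lemma \ref{lem-cacc} gives the estimate for all coefficients
satisfying \eqref{ell}. Apply Lemma \ref{lem-cont} to $\cP=\cP_A$.
\end{proof}

We now prove the Lipschitz estimate for layered systems. The constant in it does not
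depend on $\lambda$.

\begin{lemma}\label{lem-lip}
Let $A=A(x_1)$. If $v,Dv\in L_2(Q_{2r})$ and $\cP_Av=\lambda v$ in $Q_{2r}$, then
\[
\|\nl v\|_{L_\infty(Q_r)}\le N\big(|\nl v|^2\big)_{Q_{2r}}^{1/2},
\qquad N=N(d,m,\delta).
\]
\end{lemma}

\begin{proof}
After a scaling, which replaces $\lambda$ by $\lambda r^2$, we have $r=1$. Call a
solution $v$ in $Q_{3/2}$ \emph{regular} if all derivatives of $v$ and $Dv$ with
respect to $(t,x')$ lie in $L_2(Q_{3/2})$. Mollification in $(t,x')$ commutes with
$\cP_A$, so it is enough to bound $\|\nl v\|_{L_\infty(Q_1)}$ by
$N\|\nl v\|_{L_2(Q_{3/2})}$ for regular $v$. Let $\partial$ denote any one of
$D_t,D_2,\dots,D_d$, or multiplication by $\sqrt\lambda$. Each $\partial$ maps
regular solutions to regular solutions. In this proof $\|\cdot\|$ is the $L_2$ norm,
the radii $1\le\rho<\sigma\le3/2$ are arbitrary, and $N$ may depend on them.

\emph{Tangential derivatives.}
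Take $\zeta\in C_0^\infty(Q_\sigma)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_\rho$.
For $\eta=\zeta^2$ we have $|D\eta|^2+|\eta\eta_t|\le N\zeta^2$. So, by Lemma
\ref{lem-cacc}, every regular solution $h$ satisfies
\begin{equation}\label{cacc2}
\|\zeta^2\nl h\|\le N\|\zeta h\| .
\end{equation}
Choose $h=v_t+\lambda v$, which by the system equals
$D_\alpha(A^{\alpha\beta}D_\beta v)$. Integration by parts and \eqref{cacc2} give
\[
\|\zeta h\|^2=-\int A^{\alpha\beta}D_\beta v\cdot D_\alpha(\zeta^2h)
\le N\|Dv\|_{Q_\sigma}\big(\|\zeta^2Dh\|+\|\zeta h\|\big)
\le N\|Dv\|_{Q_\sigma}\|\zeta h\| .
\]
Therefore
\begin{equation}\label{time}
\|v_t+\lambda v\|_{Q_\rho}\le N\|Dv\|_{Q_\sigma}.
\end{equation}
With $h=\sqrt\lambda\,v$, \eqref{cacc2} gives
$\lambda\|v\|_{Q_\rho}\le N\|\nl v\|_{Q_\sigma}$. Hence
$\|\partial v\|_{Q_\rho}\le N\|\nl v\|_{Q_\sigma}$ for $\partial=D_t$. For the other
choices of $\partial$ this inequality is trivial. Applying \eqref{cacc2} to
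$h=\partial v$, with an intermediate radius, we obtain
\begin{equation}\label{tang}
\|\nl\partial v\|_{Q_\rho}\le N\|\nl v\|_{Q_\sigma}.
\end{equation}

\emph{The normal derivative.}
Put $W=(\sqrt\lambda\,v,\;A^{1\beta}D_\beta v,\;D_{x'}v)$. By \eqref{ell},
$|(A^{11})^{-1}|\le\delta^{-1}$, so $|W|$ is comparable to $|\nl v|$. The system
gives
\[
D_1W=\Big(\sqrt\lambda\,D_1v,\;\;
v_t+\lambda v-\sum_{\alpha\ge2}A^{\alpha\beta}D_\beta D_\alpha v,\;\;
D_1D_{x'}v\Big).
\]
Thus $\|W\|_{Q_\rho}+\|D_1W\|_{Q_\rho}\le N\|\nl v\|_{Q_\sigma}$ by \eqref{time} and
\eqref{tang}. Apply this to the derivatives of $v$ in $(t,x')$ of order at most $d$,
and use \eqref{tang} at most $d$ times. It follows that every derivative of $W$ of
order at most one in each of $t,x_1,\dots,x_d$ is bounded in $L_2(Q_{5/4})$ by
$N\|\nl v\|_{Q_{3/2}}$. Finally, take $\zeta$ as above with $\rho=1$ and
$\sigma=5/4$. The fundamental theorem of calculus, applied once in each variable,
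yields
\[
\|W\|_{L_\infty(Q_1)}\le\|D_tD_1\cdots D_d(\zeta W)\|_{L_1}
\le N\|\nl v\|_{Q_{3/2}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

The main step is the following estimate, in which the radius $r$ is unrestricted.

\begin{proposition}\label{prop-local}
Let $2<q<p<\infty$, $\ve\in(0,1)$ and $\nu=2\delta^{-2}$. Suppose that Assumption
\ref{assump} $(\gamma)$ holds and that
\begin{equation}\label{param}
\gamma=\ve^{2q/(q-2)},\qquad\lambda\ge\ve^{-4}R_0^{-2}.
\end{equation}
Let $u\in\cH^1_p$ and $G\in L_p$ satisfy \eqref{principal}, and set
$H=|\nl u|+\ve^{-1}|G|$. If $r,s>0$ and $(H^q)_{Q_{\nu r}(z_0)}\le s^q$, then
\begin{equation}\label{density}
\big|Q_r(z_0)\cap\{|\nl u|>N_0s\}\big|\le N\ve^2|Q_r| ,
\end{equation}
where $N_0\ge1$ and $N$ depend only on $d,m,\delta$.
\end{proposition}

\begin{proof}
By translation we may take $z_0=0$. Put $R=\nu r$. Note that
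\[
(H^2)_{Q_R}\le s^2,\qquad |G|\le\ve H,\qquad |u|\le\lambda^{-1/2}H\le\ve H .
\]

\emph{Case 1: $R\ge\ve R_0$.} Then $\lambda R^2\ge\ve^{-2}$. Use Lemma
\ref{lem-cacc} with $\eta\in C_0^\infty(Q_R)$ such that $0\le\eta\le1$, $\eta=1$ on
$Q_r$ and $|D\eta|^2+|\eta_t|\le NR^{-2}$. We get
\[
\big(|\nl u|^2\big)_{Q_r}\le N\Big(\ve^2+\frac1{\lambda R^2}\Big)(H^2)_{Q_R}
\le N\ve^2s^2 .
\]
Chebyshev's inequality gives \eqref{density} for any $N_0\ge1$.

\emph{Case 2: $R<\ve R_0$.} Take $\psi$ and $\bar A$ from Assumption \ref{assump}
for $Q_R$, and put $a=|A-\bar A(\psi_1)|$. The function $J=|\det D\psi|^{-1}$
satisfies $J+J^{-1}+|DJ|\le N$. In what follows $x$ and $y$ are always related by
$y=\psi(x)$, so that $dx=J\,dy$. Define
\[
\tilde u(t,y)=J(x)u(t,x),\qquad
\hat A^{kl}(y_1)=D_\alpha\psi_k(0)\,\bar A^{\alpha\beta}(y_1)\,D_\beta\psi_l(0).
\]
The coefficients $\hat A$ satisfy \eqref{ell} with $\delta^3/d$ in place of
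$\delta$. By the chain rule,
\begin{equation}\label{chain}
JD_\beta u=D_\beta\psi_l\,D_{y_l}\tilde u-uD_\beta J .
\end{equation}
Since $\lambda\ge1$, the quantities $|\nl\tilde u(t,y)|$ and $|\nl u(t,x)|$ are
therefore comparable. Using the test functions $\varphi(t,\psi(x))$ in \eqref{weak},
we find
\[
-\tilde u_t+D_{y_k}\big[JD_\alpha\psi_k(A^{\alpha\beta}D_\beta u-g_\alpha)\big]
-\lambda\tilde u=-\sqrt\lambda\,Jg_0 .
\]
By \eqref{chain} this says that $\cP_{\hat A}\tilde u-\lambda\tilde u=\dl\tilde G$,
where $\tilde g_0=Jg_0$ and, for $k\ge1$,
\[
\tilde g_k=\big(\hat A^{kl}-D_\alpha\psi_k\,A^{\alpha\beta}D_\beta\psi_l\big)
D_{y_l}\tilde u+D_\alpha\psi_k\big(Jg_\alpha+A^{\alpha\beta}u\,D_\beta J\big).
\]
On $Q_R$ we have $|D\psi-D\psi(0)|\le NR\le N\ve$, and hence
$|\tilde G|\le N(a+\ve)H$. Moreover, $a\le2/\delta$ and $(a)_{Q_R}\le\gamma$, so
H\"older's inequality and \eqref{param} give
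\begin{equation}\label{holder}
(a^2H^2)_{Q_R}\le\big(a^{2q/(q-2)}\big)_{Q_R}^{(q-2)/q}\,(H^q)_{Q_R}^{2/q}
\le N\ve^2s^2 .
\end{equation}

Let $Q'=Q_{r/\delta}(0,\psi(0))$ and $Q''=Q_{2r/\delta}(0,\psi(0))$. Both $\psi$ and
$\psi^{-1}$ are $\delta^{-1}$-Lipschitz. So under $(t,x)\mapsto(t,y)$ the image of
$Q_r$ lies in $Q'$, and the image of $Q_R$ contains $Q''$. By Corollary
\ref{cor-L2} and \eqref{holder}, there is $w\in\cH^1_2$ with
\begin{equation}\label{w}
\cP_{\hat A}w-\lambda w=\dl(1_{Q''}\tilde G),\qquad
\|\nl w\|_{L_2}^2\le N\ve^2s^2|Q_r| .
\end{equation}
The difference $v=\tilde u-w$ solves $\cP_{\hat A}v=\lambda v$ in $Q''$, and
$(|\nl v|^2)_{Q''}\le Ns^2$. Lemma \ref{lem-lip} gives $|\nl v|\le Ns$ on $Q'$.
Consequently, for some $N_1=N_1(d,m,\delta)\ge1$,
\[
|\nl u(t,x)|\le N_1\big(s+|\nl w(t,y)|\big)\quad\text{for a.e. }(t,x)\in Q_r .
\]
With $N_0=2N_1$, \eqref{density} follows from \eqref{w} and Chebyshev's inequality.
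\end{proof}

\begin{proposition}\label{prop-global}
Let $p\in(1,\infty)$. There are positive constants $\gamma$ and $N$, depending only
on $d,m,p,\delta$, such that the following holds under Assumption \ref{assump}
$(\gamma)$. If $\lambda\ge NR_0^{-2}$, and $u\in\cH^1_p$ and $G\in L_p$ satisfy
\eqref{principal}, then $\|\nl u\|_{L_p}\le N\|G\|_{L_p}$.
\end{proposition}

\begin{proof}
The case $p=2$ is contained in Corollary \ref{cor-L2}.

\emph{The case $p>2$.} Put $q=(p+2)/2$. Let $\ve\in(0,1)$, to be fixed below, assume
\eqref{param}, and define $H\in L_p$ as in Proposition \ref{prop-local}. Fix $s>0$.
The mean $(H^q)_{Q_r(z)}$ is continuous in $r$ and is at most
$(\|H\|_{L_p}^p/|Q_r|)^{q/p}$. For almost every $z\in\{H>s\}$ it exceeds $s^q$ when
$r$ is small. For such $z$ there is thus a largest radius $r(z)$ at which it equals
$s^q$, and these radii are bounded. By Vitali's lemma there are disjoint cylinders
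$Q^i=Q_{r_i}(z_i)$, $r_i=r(z_i)$, such that the cylinders $Q_{5r_i}(z_i)$ cover
almost all of $\{H>s\}$. They then also cover almost all of $\{|\nl u|>N_0s\}$.

By the maximality of $r_i$, we have $(H^q)_{Q_{5\nu r_i}(z_i)}\le s^q$. So
Proposition \ref{prop-local} applies to each $Q_{5r_i}(z_i)$. Also,
\[
s^q|Q^i|=\int_{Q^i}H^q\le\int_{Q^i\cap\{H>s/2\}}H^q+\tfrac12s^q|Q^i| .
\]
Together these facts give
\[
\big|\{|\nl u|>N_0s\}\big|\le N\ve^2\sum_i|Q^i|
\le N\ve^2s^{-q}\int_{\{H>s/2\}}H^q .
\]
Multiply by $s^{p-1}$ and integrate over $s\in(0,\infty)$. Since $q<p$, Fubini's
theorem yields
\[
\|\nl u\|_{L_p}\le N_2\,\ve^{2/p}\|H\|_{L_p}
\le N_2\,\ve^{2/p}\big(\|\nl u\|_{L_p}+\ve^{-1}\|G\|_{L_p}\big),
\]
where $N_2=N_2(d,m,p,\delta)$ does not depend on $\ve$. It remains to fix $\ve$ so
that $N_2\ve^{2/p}\le1/2$.

\emph{The case $p<2$.} Take the constants found for $p'=p/(p-1)$. Condition
\eqref{ell} and Assumption \ref{assump} $(\gamma)$ are preserved when
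$A^{\alpha\beta}(t,x)$ is replaced by $A^{\beta\alpha}(-t,x)^{\mathrm{tr}}$, and
under convex combinations with the coefficients of the Laplacian. Hence the previous
case, Lemma \ref{lem-cont} and a reversal of time give, for each $F\in L_{p'}$, a
function $v\in\cH^1_{p'}$ such that
\[
v_t+D_\beta\big((A^{\alpha\beta})^{\mathrm{tr}}D_\alpha v\big)-\lambda v=\dl F,
\qquad\|\nl v\|_{L_{p'}}\le N\|F\|_{L_{p'}} .
\]
Test this system with $u$ and \eqref{principal} with $v$. By the density of
$C_0^\infty$, this is allowed and $\langle u_t,v\rangle=-\langle v_t,u\rangle$.
We obtain
\[
\int F\cdot\nl u=\int G\cdot\nl v\le N\|G\|_{L_p}\|F\|_{L_{p'}} .
\]
Since $F$ is arbitrary, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\gamma$ from Proposition \ref{prop-global}. We have $\cP u=\cP_Au+\dl G'$,
where
\[
G'=\big(-\lambda^{-1/2}(\hat B^\alpha D_\alpha u+Cu),\,B^1u,\dots,B^du\big),
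\]
and $|G'|\le NK\lambda^{-1/2}|\nl u|$ when $\lambda\ge1$. Let
$\lambda\ge N(R_0^{-2}+K^2)$ with $N\ge1$ large enough. Then the term $G'$ can be
absorbed in Proposition \ref{prop-global}, so \eqref{apriori} holds whenever
$u\in\cH^1_p$ and $\cP u-\lambda u=\dl G$. The operators $\cP^\tau$ satisfy the same
hypotheses as $\cP$, so Lemma \ref{lem-cont} applies.

Given $f,g\in L_p(\bR^{d+1}_T)$, extend $G=(-f/\sqrt\lambda,g)$ by zero for $t>T$.
Let $w\in\cH^1_p$ be the solution of $\cP w-\lambda w=\dl G$ in $\bR^{d+1}$. Its
restriction to $\bR^{d+1}_T$ solves \eqref{system}. Conversely, let
$u\in\cH^1_p(\bR^{d+1}_T)$ be any solution. If $T<\infty$, extend $u$ evenly across
$t=T$, which gives an element of $\cH^1_p$. Then $(\cP-\lambda)(u-w)=0$ for $t<T$,
so $u=w$ for $t<T$ by Lemma \ref{lem-cont}. This proves existence and uniqueness.

From now on, norms are taken over $\bR^{d+1}_T$. Estimate \eqref{apriori} for $w$
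gives
\[
\sqrt\lambda\|\nl u\|_{L_p}\le N\sqrt\lambda\|g\|_{L_p}+N\|f\|_{L_p}.
\]
Since $1\le K\le\sqrt\lambda$, the system itself gives
\[
\|u_t\|_{\bH^{-1}_p}\le N\sqrt\lambda\|\nl u\|_{L_p}+\|g\|_{L_p}+\|f\|_{L_p}.
\]
These two inequalities imply \eqref{final}, and (ii) is established. For (i), apply
\eqref{final} to every representation $\cP u-\lambda u=\Div g+f$ and take the
infimum.
\end{proof}

\section{The initial value problem and elliptic systems}\label{sec-rem}

Theorems 2.3 and 2.5 of \cite{DK11a} require no further estimates. For the initial
value problem on $(0,T)\times\bR^d$ with $T<\infty$, extend $f$ and $g$ by zero for
$t<0$. Solve \eqref{system} in $\bR^{d+1}_T$ with $\lambda=\lambda_0$ and the data
$e^{-\lambda_0t}f$, $e^{-\lambda_0t}g$. The solution $v$ vanishes for $t<0$, by
uniqueness in $\bR^{d+1}_0$. So $u=e^{\lambda_0t}v$ is the unique solution of
$\cP u=\Div g+f$ with zero initial value, and \eqref{final} bounds its norm in
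$\cH^1_p((0,T)\times\bR^d)$.

For elliptic systems, delete the variable $t$ in Sections \ref{sec-energy} and
\ref{sec-proof}. Cylinders become balls, $\cH^1_p$ becomes $W^1_p(\bR^d)$, and the
kernel in Lemma \ref{lem-cont} becomes $\int_0^\infty\Gamma(t,\cdot)\,dt$, which is
integrable. Nothing else changes. We do not treat the variant with merely Lipschitz
diffeomorphisms that is outlined for elliptic systems in \cite[Section 5]{DK11a}.

\end{document}
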